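\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\def\F{{\cal F}}
\def\N{{\cal N}}
\def\E{{\cal E}}
\def\bS{\bar S}
\def\bSig{\bar\Sigma}
\def\bl{\bar\lambda}
\begin{document}

\begin{center}
{\Large\bf Local $n=4$ Supersymmetric Action for the FRW Model\\[2mm]
with Chiral Matter and Its Physical States}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{center}{\bf Abstract}\end{center}

An action with four local supersymmetries is given for the flat and closed FRW models coupled to any number of chiral multiplets, with arbitrary K\"ahler potential and holomorphic superpotential. Its bosonic part is exactly that of supergravity, and its quantum constraints close without anomaly. For the closed Universe with a complete pseudoconvex scalar manifold we find all smooth solutions of these constraints. One family is generated by solutions of the Wheeler--DeWitt equation. The remaining states are classified by the supersymmetric Minkowski vacua, two states for each nondegenerate vacuum.

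\bigskip
\noindent PACS numbers: 04.60.Kz, 04.65.+e, 12.60.Jv, 98.80.Qc.

\newpage

The coupling of chiral matter to supergravity is fixed by a K\"ahler potential $K$ and a holomorphic superpotential $g$ [1]. The superpotential gives the matter fields their masses and controls the vacuum energy and the breaking of supersymmetry. It is therefore natural to ask how the wave function of the Universe depends on it.

One approach reduces four-dimensional supergravity on the FRW metric, which leaves four local supersymmetries. D'Eath and Hughes did this with one scalar multiplet, and the constraints were solved in the massless case [2]. Cheng, D'Eath and Moniz solved them for one multiplet with flat or spherical K\"ahler metric and $g=0$ [3]. The states found in these models depend on the factor ordering [4]. The FRW reduction has recently been examined again in [5].

A second approach builds the local supersymmetry directly on the world line [6]. In this way Tkach and Rosales obtained an $n=2$ action for complex matter with a flat metric [7], and with Socorro they extended it to a general K\"ahler function [8]. These actions contain $|g|$, so they are in general not smooth at the zeros of $g$. For the closed Universe they also contain a term proportional to $N\sqrt k\,R^2e^{K/2}|g|$, which is absent from the supergravity action. An $n=4$ action for the FRW model without matter was found by Pashnev, Rosales, Tkach and Tsulaia, who left the coupling to matter as an open problem [9].

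In this work we construct an $n=4$ action for arbitrary $K$ and $g$. It is smooth at $g=0$ and has no extra bosonic term. We give an operator ordering for which the constraint algebra is exact. Our main result is the general solution (23), (24) of the quantum constraints for the closed Universe. To our knowledge no such solution has been given for a model with four supercharges and a general superpotential.

Several ingredients are known. We include the scale factor in a chiral multiplet by means of the compensator of conformal supergravity [1]. Four world-line supersymmetries were gauged on K\"ahler manifolds in [10]. The rigid superalgebra $su(2|1)$ arises on ${\mathbb R}\times S^3$ [11] and in K\"ahler mechanics with a constant magnetic field [12]. The operator $\bar\partial+\partial W\wedge$ and its cohomology are familiar from Landau--Ginzburg models [13]. The idea of producing physical states by applying supercharges to a solution of the Wheeler--DeWitt equation was used by Csord\'as and Graham for Bianchi models without matter [14], and it has an algebraic counterpart in [15]. Here we determine exactly which states that method misses, and we construct them.

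We start from $r\geq1$ complex scalars $z^a$ with values in a domain $M\subset{\mathbb C}^r$, on which the metric $K_{a\bar b}=\partial_a\partial_{\bar b}K$ is positive. With the overall constant set to one, the FRW reduction of the bosonic supergravity action is
\begin{gather}
I_0=\int\Big\{-\frac{3R\dot R^2}{N}+3kNR+\frac{R^3}{N}K_{a\bar b}\dot z^a\dot{\bar z}^b-NR^3{\cal V}\Big\}dt, \tag{1}\\
{\cal V}=e^K\big(K^{a\bar b}g_{;a}\,\overline{g_{;b}}-3|g|^2\big),\qquad g_{;a}=\partial_ag+K_ag, \notag
\end{gather}
where $N$ is the lapse, $R$ is the scale factor and $k=0,1$. We introduce $m=r+1$ complex coordinates $x^A=(w,z^a)$, $A=0,\dots,r$, with $w=\sigma+i\theta\in{\mathbb C}$, and put
\begin{equation}
R=e^{\sigma-K/6},\qquad \Omega=-3R^2,\qquad W=e^{3w}g(z),\qquad \mu=\sqrt k. \tag{2}
\end{equation}
The functions $\Omega$ and $W$ are invariant under the K\"ahler transformations $K\to K+f+\bar f$, $g\to e^{-f}g$, $w\to w+f/3$. The form $\varpi=dw-\frac13K_adz^a$ has real part $dR/R$. In terms of it, the metric $G_{A\bar B}=\partial_A\partial_{\bar B}\Omega$ and the differential of $W$ are
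\begin{equation}
G_{A\bar B}dx^Ad\bar x^B=R^2\big(-3|\varpi|^2+K_{a\bar b}dz^ad\bar z^b\big),\qquad
dW=e^{3w}\big(3g\varpi+g_{;a}dz^a\big). \tag{3}
\end{equation}
So $G$ is a K\"ahler metric with one negative complex direction. We denote its connection by $\nabla$ and write ${\cal R}_{A\bar BC\bar D}=G_{E\bar D}\partial_{\bar B}\Gamma^E_{AC}$, $\Omega_A=\partial_A\Omega$, $W_A=\partial_AW$ and $W_{AB}=\nabla_AW_B$. From $\partial_w\Omega=\Omega$ and (3) we get
\begin{equation}
G^{A\bar B}\Omega_{\bar B}=\delta^A_0,\quad G^{A\bar B}\Omega_A\Omega_{\bar B}=\Omega,\quad
\Gamma^A_{B0}=\delta^A_B,\quad G^{A\bar B}W_A\bar W_{\bar B}=R^4{\cal V}. \tag{4}
\end{equation}

The partners of $x^A$ are odd $SU(2)$ doublets $\lambda^A_\alpha$, $\alpha=1,2$, with conjugates $\bl^{\bar A\alpha}$. We take $\varepsilon_{12}=\varepsilon^{12}=1$ and use the bilinears
\begin{equation}
\rho^{A\bar B}=\lambda^A_\gamma\bl^{\bar B\gamma},\qquad \N=G_{A\bar B}\rho^{A\bar B},\qquad
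J_\alpha{}^\beta=G_{A\bar B}\lambda^A_\alpha\bl^{\bar B\beta}-\tfrac12\delta_\alpha^\beta\N . \tag{5}
\end{equation}
The gauge fields are the lapse $N$, a complex odd doublet $\psi^\alpha$, a $U(1)$ field $V$ and a traceless Hermitian $SU(2)$ field $V^\alpha{}_\beta$. The action is
\begin{align}
I=\int\Big\{&\frac RN\,G_{A\bar B}\,{\cal D}x^A\,\overline{{\cal D}x^B}+iG_{A\bar B}\bl^{\bar B\alpha}\nabla_t\lambda^A_\alpha
-\frac NR\,{\cal U}-\frac13V\N-V^\alpha{}_\beta J_\alpha{}^\beta \notag\\
&-\Big[\psi^\alpha\big(\mu\,\Omega_A\lambda^A_\alpha+\varepsilon_{\alpha\beta}\bar W_{\bar A}\bl^{\bar A\beta}\big)+{\rm c.c.}\Big]\Big\}dt, \tag{6}
\end{align}
where
\begin{gather}
{\cal D}x^A=\dot x^A+\tfrac{2i}3V\delta^A_0-i\psi^\alpha\lambda^A_\alpha,\qquad
\nabla_t\lambda^A_\alpha=\dot\lambda^A_\alpha+\Gamma^A_{BC}\dot x^B\lambda^C_\alpha, \notag\\
{\cal U}=G^{A\bar B}W_A\bar W_{\bar B}+k\Omega+\tfrac32\mu\N+\big(W_{AB}\lambda_1^A\lambda_2^B+{\rm c.c.}\big)
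-\tfrac12{\cal R}_{A\bar BC\bar D}\,\rho^{A\bar B}\rho^{C\bar D}. \tag{7}
\end{gather}

When the odd fields vanish, (3) and (4) show that the Lagrangian of (6) equals that of (1) plus
$$-\frac{3R^3}{N}\Big(\dot\theta-\tfrac13{\rm Im}(K_a\dot z^a)+\tfrac23V\Big)^2 .$$
The algebraic equation for $V$ removes this term, and $\theta$ with it. Hence the bosonic part of (6) is exactly (1), for both values of $k$.

We establish the local symmetries of (6) in the Hamiltonian form. Eliminating the auxiliary variables $\pi_A$ from
\begin{gather}
I=\int\big\{\pi_A\dot x^A+\bar\pi_{\bar A}\dot{\bar x}^A+iG_{A\bar B}\bl^{\bar B\alpha}\nabla_t\lambda^A_\alpha-H_G\big\}dt, \tag{8}\\
H_G=\frac NR\,H_0+V\F+V^\alpha{}_\beta J_\alpha{}^\beta+\psi^\alpha S_\alpha+\bS^\alpha\bar\psi_\alpha \notag
\end{gather}
gives back (6). The constraints are $J_\alpha{}^\beta$ and
\begin{align}
S_\alpha&=\lambda^A_\alpha(i\pi_A+\mu\Omega_A)+\varepsilon_{\alpha\beta}\bl^{\bar A\beta}\bar W_{\bar A},
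& H_0&=G^{A\bar B}\pi_A\bar\pi_{\bar B}+{\cal U}, \notag\\
\bS^\alpha&=\bl^{\bar A\alpha}(-i\bar\pi_{\bar A}+\mu\Omega_{\bar A})+\varepsilon^{\alpha\beta}\lambda^A_\beta W_A,
& \F&=\tfrac13\N-\tfrac{2i}3(\pi_0-\bar\pi_{\bar0}). \tag{9}
\end{align}
The Dirac brackets $\{\,,\}^*$ are read off from (8). With $\bl^\alpha_A=G_{A\bar B}\bl^{\bar B\alpha}$, the momenta conjugate to $x^A$, $\bar x^A$ and $\lambda^A_\alpha$ are $\pi_A+i\Gamma^C_{AB}\bl_C^\alpha\lambda^B_\alpha$, $\bar\pi_{\bar A}$ and $i\bl_A^\alpha$.

In the quantum theory we represent these variables on differential forms on ${\mathbb C}\times M$:
\begin{gather}
\lambda^A_1=dx^A\wedge,\qquad \bl^{\bar B1}=G^{A\bar B}\iota_A,\qquad
\bl^{\bar B2}=d\bar x^B\wedge,\qquad \lambda^A_2=G^{A\bar B}\iota_{\bar B}, \notag\\
\pi_A=-i\nabla_A,\qquad\bar\pi_{\bar A}=-i\nabla_{\bar A}. \tag{10}
\end{gather}
Here $\iota$ denotes contraction. The odd operators are covariantly constant, and their only nonzero anticommutator is $\{\lambda^A_\alpha,\bl^{\bar B\beta}\}=\delta_\alpha^\beta G^{A\bar B}$. We order $S_\alpha$ and $\bS^\alpha$ as written in (9). In (5) we replace $\lambda\bl$ by $\frac12[\lambda,\bl]$, and in $H_0$ we replace $\pi\bar\pi$ by $\frac12\{\pi,\bar\pi\}$. Then $\bS^\alpha$ is the formal adjoint of $S_\alpha$ for the indefinite Hermitian product of forms defined by $G$.

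Write $J_+=J_1{}^2$, $J_-=J_2{}^1$ and $h=2J_1{}^1$. By (4), $\nabla_0=\partial_w-p$ and $\nabla_{\bar0}=\partial_{\bar w}-q$ on the coefficients of a $(p,q)$-form. On such a form, therefore,
\begin{equation}
\F=p-q+\tfrac{2i}3\partial_\theta,\qquad h=p+q-m,\qquad J_+=G_{A\bar B}\,dx^A\wedge d\bar x^B\wedge . \tag{11}
\end{equation}
Two of the supercharges raise the degree by one:
\begin{equation}
S_1=e^{-\mu\Omega}\big(\partial+\bar\partial\bar W\wedge\big)e^{\mu\Omega},\qquad
\bS^2=-e^{\mu\Omega}\big(\bar\partial+\partial W\wedge\big)e^{-\mu\Omega}. \tag{12}
\end{equation}
A superscript on $\bS$ is always a doublet index.

Put $H=H_0-\frac12\mu\F$ and $Z=H-\mu\F$. {\it For all $K$ and $g$, the operators $J_\alpha{}^\beta$ and $\F$ generate $u(2)$, the operator $H$ commutes with every constraint, and}
\begin{gather}
\{S_\alpha,\bS^\beta\}=\delta_\alpha^\beta Z+2\mu J_\alpha{}^\beta,\qquad \{S_\alpha,S_\beta\}=0, \notag\\
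[\F,S_\alpha]=S_\alpha,\qquad [J_\alpha{}^\beta,S_\gamma]=\delta^\beta_\gamma S_\alpha-\tfrac12\delta_\alpha^\beta S_\gamma, \tag{13}
\end{gather}
{\it together with the adjoint relations.} For $k=0$ this is the usual $n=4$ algebra. For $k=1$ it is $su(2|1)\oplus u(1)$.

The relations involving $J_\alpha{}^\beta$ hold because $J_\alpha{}^\beta$ commutes with $\nabla$ and rotates the doublet indices. Those involving $\F$ follow from (11): $\lambda$ raises $p-q$ by one, $\bl$ lowers it by one, $\Omega$ does not depend on $\theta$, and $\frac{2i}3\partial_\theta\bar W=2\bar W$.

For the anticommutators put $D_A=\nabla_A+\mu\Omega_A$ and $D_{\bar A}=\nabla_{\bar A}-\mu\Omega_{\bar A}$. A K\"ahler connection has no $(2,0)$ curvature, so $[D_A,D_B]=0$. Since also $\nabla_A\bar W_{\bar B}=0$, we obtain
$$\{S_\alpha,S_\beta\}=(\varepsilon_{\alpha\beta}+\varepsilon_{\beta\alpha})G^{A\bar B}\bar W_{\bar B}D_A=0 .$$
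Using the symmetry of $W_{AB}$ we find in the same way
\begin{align}
\{S_\alpha,\bS^\beta\}={}&\delta_\alpha^\beta\Big(-\tfrac12G^{A\bar B}\{D_A,D_{\bar B}\}+G^{A\bar B}W_A\bar W_{\bar B}
+W_{AB}\lambda^A_1\lambda^B_2+\bar W_{\bar A\bar B}\bl^{\bar B2}\bl^{\bar A1}\Big) \notag\\
&-\tfrac12[\lambda^A_\alpha,\bl^{\bar B\beta}]\,[D_A,D_{\bar B}]. \tag{14}
\end{align}
Equation (4) and the Ricci identity give
\begin{align}
-\tfrac12G^{A\bar B}\{D_A,D_{\bar B}\}&=-\tfrac12G^{A\bar B}\{\nabla_A,\nabla_{\bar B}\}+\mu(\nabla_0-\nabla_{\bar0})+k\Omega, \notag\\
[D_A,D_{\bar B}]&={\cal R}_{A\bar BC\bar D}\,\rho^{C\bar D}-2\mu G_{A\bar B}. \tag{15}
\end{align}
The term $-2\mu G_{A\bar B}$ contributes $2\mu J_\alpha{}^\beta+\mu\delta_\alpha^\beta\N$ to (14). The curvature contribution is the sum of an $SU(2)$ singlet and a triplet. Its component $\alpha=1$, $\beta=2$ is the value of $\{S_1,\bS^2\}$ at $\mu=W=0$, which is $-\{\partial,\bar\partial\}=0$. The whole triplet therefore vanishes, and there remains $-\frac12\delta_\alpha^\beta{\cal R}_{A\bar BC\bar D}\rho^{A\bar B}\rho^{C\bar D}$. Since $\nabla_0-\nabla_{\bar0}=\frac12\N-\frac32\F$, the coefficient of $\delta_\alpha^\beta$ adds up to $H_0-\frac32\mu\F=Z$.

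It remains to show that $H$ is central. It commutes with $J_\alpha{}^\beta$ and $\F$, because $2Z=\{S_\alpha,\bS^\alpha\}$ does. The operators $S_1$ and $\bS^1$ square to zero, so they commute with $\{S_1,\bS^1\}=H+\mu(h-\F)$. They commute with $h-\F$ as well, and hence with $H$. The other two supercharges follow by an $SU(2)$ rotation. This proves (13).

The same proof applies when $\Omega$ and $W$ are divided by $\hbar$. The constraints, multiplied by $\hbar$, are then the expressions (5) and (9) with $\pi=-i\hbar\nabla$ and $\{\lambda^A_\alpha,\bl^{\bar B\beta}\}=\hbar\delta_\alpha^\beta G^{A\bar B}$. At leading order in $\hbar$ we conclude that the classical constraints obey (13) under the bracket $i\{\,,\}^*$. Write $H_G=v^iC_i$, where $C_i$ are the constraints and $v^i$ the gauge fields, and let ${\cal G}=\epsilon^i(t)C_i$ be even. For each phase-space variable $y$ and for the gauge fields define
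\begin{equation}
\delta y=\{y,{\cal G}\}^*,\qquad \delta v^i\,C_i=\dot\epsilon^iC_i+\{{\cal G},H_G\}^*, \tag{16}
\end{equation}
where the last bracket is expanded with the structure constants of (13). The kinetic terms in (8) change by $\dot\epsilon^iC_i$ plus a total derivative, and $H_G$ changes by $\dot\epsilon^iC_i$. So (8), and with it (6), is invariant under time reparametrizations, local $U(2)$ rotations and four local supersymmetries. The supersymmetries act as $\delta x^A=i\epsilon^\alpha\lambda^A_\alpha$ and $\delta\psi^\alpha=\dot\epsilon^\alpha+\dots$.

We now turn to the physical states. They make up the space ${\cal P}$ of smooth forms that satisfy
\begin{equation}
S_\alpha\Psi=\bS^\alpha\Psi=J_\alpha{}^\beta\Psi=\F\Psi=H\Psi=0 . \tag{17}
\end{equation}
From here on we assume that {\it $M$ is pseudoconvex and the metric $K_{a\bar b}$ is complete.} This covers the flat space ${\mathbb C}^r$ of [7], the dilaton-axion half-plane, the complex hyperbolic ball of no-scale models, and their products. The holomorphic function $g$ remains arbitrary.

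Let $\E_f$, for integer $f$, be the space of smooth forms with $\F=f$. By (11), the $(p,q)$ part of such a form depends on $\theta$ only through the factor $\exp[\frac{3i}2(p-q-f)\theta]$. So $\E_f$ is the space of sections of a vector bundle over the minisuperspace ${\mathbb R}\times M$, with coordinates $\tau=\ln R$ and $z^a$. We call a form a singlet if all $J_\alpha{}^\beta$ annihilate it. Singlets have degree $m$ and are the sections of a subbundle. By (3), the principal symbol of $H$ on $\E_f$ is the scalar
\begin{equation}
R^{-2}\big(-\tfrac1{12}\xi_\tau^2+K^{a\bar b}\xi_a\bar\xi_{\bar b}\big). \tag{18}
\end{equation}
Thus $H$ is a wave operator for a metric conformal to a Lorentzian product metric on ${\mathbb R}\times M$. This metric is globally hyperbolic because $M$ is complete. We use two standard theorems.

(A) For a wave operator on a vector bundle over a globally hyperbolic manifold, the Cauchy problem with arbitrary smooth data and source has a unique smooth solution, and supports propagate causally [16]. In particular, for every singlet $\chi\in\E_f$ there is a singlet $\eta\in\E_f$ with $H\eta=\chi$.

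(B) On a pseudoconvex domain, every smooth $\bar\partial$-closed $(p,q)$-form with $q>0$ is $\bar\partial$ of a smooth form [17].

Let ${\cal L}$ be the space of singlets $\Phi\in\E_0$ that solve the Wheeler--DeWitt equation $H\Phi=0$. By (A), it is parametrized by the values of $\Phi$ and $\partial_\tau\Phi$ at $R=1$, with no further conditions. Define the $SU(2)$-invariant operators
\begin{equation}
\Sigma=S_1S_2,\qquad\bSig=\bS^2\bS^1,\qquad U=S_\alpha\bS^\alpha,\qquad \Pi=\Sigma\bSig . \tag{19}
\end{equation}
On every singlet $\chi$ they satisfy
\begin{equation}
(\bSig\Sigma-\Sigma\bSig)\chi=(Z-2\mu-U)Z\chi . \tag{20}
\end{equation}
Indeed, (13) gives $[Z,S_\alpha]=-\mu S_\alpha$, $[Z,\bS^\alpha]=\mu\bS^\alpha$ and
\begin{equation}
[\bS^1,\Sigma]=S_2(Z+\mu h-2\mu)-2\mu S_1J_-,\qquad
[\bS^2,\Sigma]=2\mu S_2J_+-S_1(Z-\mu h-2\mu). \tag{21}
\end{equation}
For a singlet we have $J_+\bS^1\chi=-\bS^2\chi$ and $(Z-\mu h-2\mu)\bS^1\chi=\bS^1Z\chi$. Therefore
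\begin{align*}
\bSig\Sigma\chi&=\bS^2\Sigma\bS^1\chi+\bS^2S_2(Z-2\mu)\chi\\
&=\Sigma\bSig\chi-2\mu S_2\bS^2\chi-S_1\bS^1Z\chi+(Z-S_2\bS^2)(Z-2\mu)\chi ,
\end{align*}
which is (20). Note that $U\chi=0$ if $\bS^\alpha\chi=0$, and that $U\chi=2Z\chi$ if $S_\alpha\chi=0$. On $\E_0$ we have $Z=H$.

With two holomorphic functions $F,F'\in{\cal O}(M)$ we associate the forms
\begin{align}
u&=e^{-3\mu R^2}\,e^{3mw/2}\,F(z)\;dw\wedge dz^1\wedge\dots\wedge dz^r, \notag\\
u'&=e^{+3\mu R^2}\,e^{3m\bar w/2}\,\overline{F'(z)}\;d\bar w\wedge d\bar z^1\wedge\dots\wedge d\bar z^r . \tag{22}
\end{align}
By (11), both lie in $\E_0$ and are annihilated by $h$ and $J_+$, so both are singlets. By (12), $\bS^2u=0$ and $S_1u'=0$. Applying $J_-$ we get $\bS^\alpha u=0$ and $S_\alpha u'=0$ for both values of $\alpha$.

We can now state the main result. {\it For $k=1$ the general solution of the constraints (17) is}
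\begin{equation}
\Psi=\Pi\Phi-(H+2\mu)u',\qquad\text{\it where}\quad H\Phi=u+u' . \tag{23}
\end{equation}
{\it Here $F$ and $F'$ are arbitrary holomorphic functions, and $\Phi\in\E_0$ is any singlet solution of the second equation. The state $\Psi$ determines $F$ and $F'$ modulo the ideal generated by $g$ and its first derivatives, and this gives an isomorphism}
\begin{equation}
{\cal P}/\Pi{\cal L}\;\cong\;T\oplus\bar T,\qquad T={\cal O}(M)/(g,\partial_1g,\dots,\partial_rg). \tag{24}
\end{equation}

The proof has four steps. First we check that (23) is physical. It is a singlet in $\E_0$, and $S_\alpha$ annihilates both of its terms. By (20),
$$\Sigma\bSig\Phi=\bSig\Sigma\Phi-(H-2\mu-U)(u+u')=\bSig\Sigma\Phi-(H-2\mu)u+(H+2\mu)u' ,$$
so the same state can be written as
\begin{equation}
\Psi=\bSig\Sigma\Phi-(H-2\mu)u . \tag{25}
\end{equation}
In this form it is annihilated by $\bS^\alpha$. Then $H\Psi=0$ follows from (13). This step is valid for $k=0$ as well, so $\Pi{\cal L}\subset{\cal P}$ in both cases.

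Second, we compute the cohomology of $\bS^2$ on $\bigoplus_f\E_f$. {\it It vanishes in degrees above $m$. In degree $m$ and at $f=0$ it equals $T$, and the class of $F$ is represented by $u$.} By (12) it is enough to consider $d_W=\bar\partial+\partial W\wedge$.

A $(p,q)$-form in $\E_f$ is $\exp[\frac32(p-q-f)w]$ times a form independent of $\theta$. On the second factor $\bar\partial$ acts as $\frac12d\bar w\wedge\partial_\sigma+\bar\partial_M$. If this factor is closed, an integration over $\sigma$ removes its $d\bar w$ part up to an exact form. The remainder is independent of $\sigma$ and is $\bar\partial_M$-closed. By (B), applied to its parts with and without $dw$, every $\bar\partial$-closed $(p,q)$-form in $\E_f$ with $q>0$ equals $\bar\partial y$ for some $y\in\E_{f+1}$.

Now let $v\in\E_f$ be a form of definite degree such that $d_Wv$ has no component with $q>0$. The component of $v$ with the largest $q$ is then $\bar\partial$-closed. If this $q$ is positive, we write the component as $\bar\partial y$ and subtract $d_Wy$ from $v$, which lowers the largest $q$. After finitely many steps $v$ becomes a holomorphic form, and $d_Wv$ has not changed.

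It follows that a $d_W$-closed form of degree above $m$ is exact. A closed form of degree $m$ in $\E_0$ is cohomologous to $e^{3mw/2}F\,dw\wedge dz^1\wedge\dots\wedge dz^r$ with $F$ holomorphic. If this form equals $d_Wv$, the same reduction makes $v\in\E_1$ holomorphic, with coefficients $e^{(3m/2-3)w}$ times functions of $z$. Since $dW=e^{3w}(3g\,dw+\partial_ag\,dz^a)$, such a $v$ exists precisely when $F$ lies in the ideal in (24). This proves the claim. By complex conjugation, the same statement holds for $S_1$, with $\bar T$ and $u'$ in place of $T$ and $u$.

Every physical state thus has an $\bS^2$-class in $T$ and an $S_1$-class in $\bar T$. The forms $Hu=\bS^2S_2u$ and $Hu'=S_1\bS^1u'$ are exact for the respective differentials. So (25) and (23) show that the classes of the state (23) are $2\mu[F]$ and $-2\mu\overline{[F']}$. For $\mu\ne0$ every pair of classes occurs, and the states in $\Pi{\cal L}$ have zero classes. It remains to prove that a physical state with zero classes lies in $\Pi{\cal L}$.

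Third, we show that such a state can be written as
\begin{equation}
\Psi=\Sigma\chi=\bSig\chi'\qquad\text{with singlets }\chi\in\E_{-2},\ \chi'\in\E_2 . \tag{26}
\end{equation}
Let $\Psi=S_1v$, where $v\in\E_{-1}$ has degree $m-1$. Since $[J_+,S_1]=0$ and $J_+\Psi=0$, the form $J_+v$ of degree $m+1$ is $S_1$-closed. By the second step, $J_+v=S_1s$ for some $s\in\E_{-2}$ of degree $m$. The fibres are finite-dimensional representations of $SU(2)$ and $hs=0$, so $s=\chi+J_+s'$ with $\chi$ a singlet. Using $J_+S_2\chi=S_1\chi$ we obtain
$$J_+(v-S_1s'-S_2\chi)=0 .$$
The operator $J_+$ is injective on vectors with $h=-1$. Hence $v=S_1s'+S_2\chi$ and $\Psi=S_1S_2\chi$. The same argument for the doublet $(\bS^2,-\bS^1)$ gives the second equality in (26).

Fourth, by (A) we choose singlets $\eta\in\E_{-2}$ and $\eta'\in\E_2$ with $H\eta=\chi$ and $H\eta'=\chi'$, and set
\begin{equation}
\Phi=\frac1{2\mu}\big(\Sigma\eta-\bSig\eta'\big). \tag{27}
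\end{equation}
Then $H\Phi=(\Psi-\Psi)/2\mu=0$, so $\Phi\in{\cal L}$. The operator $\Pi$ annihilates $\bSig\eta'$. The singlet $\Sigma\eta\in\E_0$ is annihilated by $S_\alpha$, so (20) gives
$$\Pi\,\Sigma\eta=(H+2\mu)H\,\Sigma\eta=(H+2\mu)\Psi=2\mu\Psi .$$
Hence $\Psi=\Pi\Phi$. This completes the proof of (23) and (24).

The space $T$ has a direct physical meaning. The equations $g=\partial_ag=0$ are equivalent to $g=g_{;a}=0$, which define the supersymmetric Minkowski vacua. If there are finitely many such vacua, Cartan's theorem B [17] identifies $T$ with the direct sum of the corresponding local quotient rings. A nondegenerate vacuum, with $\det\partial_a\partial_bg\neq0$, contributes one dimension. There are three typical cases.

(i) If there is no such vacuum, as for the Polonyi superpotential $g\propto z+{\rm const}$, then ${\cal P}=\Pi{\cal L}$. Every physical state comes from the Wheeler--DeWitt equation.

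(ii) If there are $\nu$ vacua, all nondegenerate, then $\Pi{\cal L}$ has codimension exactly $2\nu$ in ${\cal P}$. For a massive multiplet, $g\propto z^2$, there are two additional states.

(iii) If $g=0$, then $T={\cal O}(M)$, and by (12) the forms (22) are themselves physical. Their factors $e^{-3R^2}$ and $e^{3R^2}$ are those of the wormhole and Hartle--Hawking states of [2]. With the ordering that gives (13), both families are present for every $K$.

Finally we describe the family $\Pi{\cal L}$, for $k=0$ as well as $k=1$. {\it It is infinite-dimensional. At a nonzero null covector of (18), the principal symbol of $\Pi$ on singlets defines a semidefinite Hermitian form. Its rank, the number of physical polarizations, is the Catalan number}
\begin{equation}
\binom{2r-2}{r-1}-\binom{2r-2}{r+1}=\frac1{r+1}\binom{2r}{r}=1,\,2,\,5,\,14,\dots \tag{28}
\end{equation}

To see this, let $\xi_A$ be the $(1,0)$ part of the covector and put $c_\alpha=\lambda^A_\alpha\xi_A$. The symbol of $\Pi$ is $c_1c_2c_2^\dagger c_1^\dagger$. Complete $\xi_A$ to a basis by a second null covector and $r-1$ positive orthonormal covectors orthogonal to both. The fermion space splits into a product of a 16-dimensional factor and a $4^{r-1}$-dimensional factor, and the second factor has a definite norm.

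On the first factor the four independent operators $c_\alpha$, $c_\alpha^\dagger$ anticommute with each other, so they are a complete set of creation operators. Their product has rank one, and its image is their common kernel. The product is $SU(2)$-invariant, so its image is a singlet. It is also Hermitian, so it defines a semidefinite form. The rank on singlets is therefore the number of singlets in the second factor. This is the number of its states with $h=0$ minus the number with $h=2$, which is (28).

For $\Phi\in{\cal L}$ we can eliminate the higher $\tau$-derivatives in $\Pi\Phi$ by means of $H\Phi=0$. The value of $\Pi\Phi$ at $R=1$ is then a differential operator on $M$ applied to the Cauchy data. The elimination does not change the principal symbol on null covectors, so by (28) this operator vanishes on no open set. Data supported in disjoint balls therefore give infinitely many independent states.

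The states with compactly supported Cauchy data for $\Phi$ carry a conserved inner product. Let $\vartheta(\tau)$ be a smooth function equal to $0$ for large negative $\tau$ and to $1$ for large positive $\tau$. Let $\langle\,,\rangle$ be the product of forms, integrated over $\sigma$ and $z$ with the volume element of $G$. We define
\begin{equation}
(\Pi\Phi_1,\Pi\Phi_2)_{\rm phys}=(\Phi_1,\Pi\Phi_2),\qquad (\Phi_1,\Phi_2)=i\langle\Phi_1,H(\vartheta\Phi_2)\rangle . \tag{29}
\end{equation}
The second expression is the Klein--Gordon product, and its integrand has compact support by (A). Since $H\Phi_1=0$, it is unchanged when a compactly supported form is added to $\vartheta\Phi_2$. In particular it does not depend on $\vartheta$, which expresses its conservation. The form $[\Pi,\vartheta]\Phi_2$ has compact support, and $\Pi$ is symmetric and commutes with $H$. Hence $(\Phi_1,\Pi\Phi_2)=(\Pi\Phi_1,\Phi_2)$, so the physical product is Hermitian and depends only on the two states. It is nondegenerate because the Klein--Gordon product is nondegenerate on Cauchy data.

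\bigskip\bigskip
\noindent{\bf Conclusion}
\bigskip

The action (6) couples the FRW model to general chiral matter with four local supersymmetries. It reproduces the bosonic action of supergravity for $k=0$ and $k=1$, and its quantum constraints obey the exact algebra (13). For the closed Universe, (23) reduces the whole system of constraints to one wave equation with free Cauchy data. By (24), the states that do not come from the homogeneous Wheeler--DeWitt equation are determined by the supersymmetric Minkowski vacua, independently of the K\"ahler potential.

Several questions remain. The completeness proof divides by $\sqrt k$, so for $k=0$ we have an infinite family of states but no classification. For $k=-1$ the action is not real, as in [7--9]. We have imposed no boundary conditions, and we do not claim that the product (29) is positive, since it is of Klein--Gordon type. The fermionic couplings in (6) were obtained on the world line, and we have not compared them term by term with the reductions [2,3,5]. Vector multiplets and their $D$-terms have not been included.

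\begin{thebibliography}{99}
\bibitem{1} J. Wess and J. Bagger, {\it Supersymmetry and Supergravity}, 2nd ed. (Princeton University Press, 1992); D.Z. Freedman and A. Van Proeyen, {\it Supergravity} (Cambridge University Press, 2012).
\bibitem{2} P.D. D'Eath and D.I. Hughes, Phys. Lett. B {\bf 214}, 498 (1988); Nucl. Phys. B {\bf 378}, 381 (1992); L.J. Alty, P.D. D'Eath and H.F. Dowker, Phys. Rev. D {\bf 46}, 4402 (1992).
\bibitem{3} A.D.Y. Cheng, P.D. D'Eath and P.R.L.V. Moniz, gr-qc/9406048.
\bibitem{4} P.V. Moniz, gr-qc/9510024; gr-qc/9604025.
\bibitem{5} N.E. Mart\'{\i}nez-P\'erez {\it et al.}, {\it On FLRW reductions of N=1 supergravity}, arXiv:2510.20072.
\bibitem{6} O. Obreg\'on, J.J. Rosales and V.I. Tkach, Phys. Rev. D {\bf 53}, R1750 (1996).
\bibitem{7} V.I. Tkach and J.J. Rosales, {\it Supersymmetric action for FRW model with complex matter field}, gr-qc/9705062.
\bibitem{8} V.I. Tkach, J.J. Rosales and J. Socorro, {\it Supersymmetric FRW model and the ground state of supergravity}, hep-th/9807083; see also hep-th/9807058.
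\bibitem{9} A. Pashnev, J.J. Rosales, V.I. Tkach and M. Tsulaia, {\it On the n=4 supersymmetry for the FRW model}, hep-th/0106257.
\bibitem{10} N. Marcus, {\it K\"ahler spinning particles}, hep-th/9409175; F. Bastianelli, R. Bonezzi and C. Iazeolla, {\it Quantum theories of (p,q)-forms}, arXiv:1204.5954.
\bibitem{11} G. Festuccia and N. Seiberg, JHEP {\bf 06}, 114 (2011), arXiv:1105.0689.
\bibitem{12} S. Bellucci and A. Nersessian, hep-th/0211070; E. Ivanov and S. Sidorov, arXiv:1307.7690 and arXiv:1312.6821; E. Ivanov, A. Nersessian, S. Sidorov and H. Shmavonyan, arXiv:1911.06290.
\bibitem{13} S. Cecotti and C. Vafa, Nucl. Phys. B {\bf 367}, 359 (1991).
\bibitem{14} A. Csord\'as and R. Graham, Phys. Rev. Lett. {\bf 74}, 4129 (1995); gr-qc/9506074.
\bibitem{15} M. Gorelik, {\it On the ghost centre of Lie superalgebras}, Ann. Inst. Fourier {\bf 50}, 1745 (2000).
\bibitem{16} C. B\"ar, N. Ginoux and F. Pf\"affle, {\it Wave Equations on Lorentzian Manifolds and Quantization} (EMS, 2007), Ch. 3. For data of arbitrary support see N. Ginoux, {\it Linear wave equations}, in Lecture Notes in Physics {\bf 786} (Springer, 2009).
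\bibitem{17} L. H\"ormander, {\it An Introduction to Complex Analysis in Several Variables}, 3rd ed. (North-Holland, 1990), Chs. 4 and 7.
\end{thebibliography}

\end{document}
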